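\documentclass[11pt, a4paper]{article}
\usepackage{a4wide, enumerate, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Real}{Re}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title{An explicit density towards the conjecture of Bruinier and Kohnen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Hecke eigenform of half-integral weight with real coefficients, real character and
cuspidal Shimura lift. Assuming the Generalised Riemann Hypothesis, we prove the following.
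(1) Each sign is taken by at least $1/40$ of the nonzero coefficients of $f$, whatever the weight and level.
(2) The same bound holds along the squarefree integers in every admissible progression.
(3) It also holds within every range of sizes in the log-normal law of Keating and Snaith.
The proof bounds the entropy of the measure given by the mollified squares of the coefficients.
It uses no moment of central $L$-values beyond the first.
\end{abstract}

\section{Introduction}

For a non-CM eigenform of integral weight, the Sato-Tate theorem \cite{BLGHT} describes the sign and
the size of the coefficients at primes. For an eigenform $f=\sum a(n)q^n$ of weight $k+1/2$ the
squarefree integers $t$ take the place of the primes, and both questions are open.
By a theorem of Waldspurger, the square of $c(t)=a(t)t^{1/4-k/2}$ is proportional to a central
$L$-value. The conjectures of Keating and Snaith \cite{KS} then predict that $\log|c(t)|$ is
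asymptotically normal with mean $-\frac14\log\log t$ and variance $\frac14\log\log t$.
The signs are the subject of the Bruinier-Kohnen conjecture (\cite{BK}, \cite{KLW}), which says that
\begin{equation}\label{eq:ratio}
\frac{\#\{n\le X: \pm a(n)>0\}}{\#\{n\le X: a(n)\ne0\}}
\end{equation}
tends to $1/2$.

Inam and Wiese \cite{IW} and Arias-de-Reyna, Inam and Wiese \cite{AIW} used Sato-Tate equidistribution
to treat the indices $tp^2$ and $tn^2$ for fixed $t$. These indices have density zero, and the Hecke
relations do not connect different values of $t$. The closest earlier work with varying $t$ is that of
Lester and Radziwi{\l}{\l} \cite{LR}, on forms with $k\ge2$ and level $4$ times an odd squarefree number.
They obtain $\gg X^{1-\varepsilon}$ sign changes unconditionally, and $\gg X$ under the Generalised
Riemann Hypothesis (GRH). Their proportion comes from an upper bound for a mollified second moment of
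central values, proved by Harper's method \cite{Ha}. It is not computed, and it is allowed to depend
on~$f$. For a recent unconditional bound covering forms related to congruent numbers, see \cite{TG}.

In this article we show that, under GRH, \emph{the lower limit of \eqref{eq:ratio} is at least $1/40$
for both signs} (Corollary~\ref{cor:general}). There is no restriction on the level, and weight $3/2$
is included. This follows from Theorem~\ref{thm:main}, which gives at least one twentieth of the
conjectured density for squarefree $t$ when the residue class of $t$, the sign of $c(t)$ and the
normalised size of $c(t)$ are all prescribed. When the sign is ignored, a lower bound of one quarter
of the conjectured density was proved under GRH for elliptic curves by Radziwi{\l}{\l} and
Soundararajan \cite{RS2}.
We do not prove the Bruinier-Kohnen conjecture itself: our result is conditional, and it has $1/40$
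in place of~$1/2$.

We now describe the method. As in \cite{LR}, we multiply $c(t)$ by a nonnegative mollifier to get
a quantity $y$ with mean $0$ and variance $1$. The difficulty is that the mass of $y^2$ might sit on
a thin set. We exclude this by bounding the mean of $y^2\log y^2$ rather than that of $y^4$.
Under GRH, an inequality of Soundararajan \cite{So2} and Chandee \cite{Ch} bounds the logarithm of a
central value by a linear sum over prime powers. So the mean of $y^2\log y^2$ is bounded by a twisted
\emph{first} moment of central values, and this can be evaluated asymptotically for twists of length
up to $X^{1-\varepsilon}$. Mollifiers built from blocks of primes go back to \cite{Ha} and \cite{RS1},
and measures weighted by mollified central values are studied in \cite{BELP}.

Section~\ref{sec:entropy} relates entropy to the density of signs, and involves no arithmetic.
Section~\ref{sec:mean} proves the mean value estimates. In Section~\ref{sec:BK} we construct the
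mollifier and deduce the results on the Bruinier-Kohnen conjecture.

\section{Densities and entropy}\label{sec:entropy}

\subsection{Bounded entropy yields both signs}

We use the conventions $0\log0=0$ and $0^0=1$.

\begin{prop}\label{prop:entropy}
Let $y_n$ be real random variables, each on a finite probability space, such that
$\EE y_n\to0$, $\EE y_n^2\to1$ and $\limsup \EE[y_n^2\log y_n^2]\le K$. Then for both signs
$$\liminf_{n\to\infty}\PP(\pm y_n>0)\ge \exp(-K-0.87).$$
\end{prop}

\begin{proof}
By symmetry it suffices to treat the positive sign. After rescaling we may assume $\EE y_n^2=1$.
Drop the index $n$ and let $y_\pm=\max(\pm y,0)$, $p=\PP(y>0)$ and $q=\EE y_+^2$.
We apply Jensen's inequality to $\log y^{-2}$ for the measure $y_+^2\,d\PP/q$, and to $\log|y|^{-1}$
for the measure $y_-^2\,d\PP/(1-q)$. This gives
$$\EE[y_+^2\log y^2]\ge q\log\frac qp,\qquad
\EE[y_-^2\log y^2]\ge 2(1-q)\log\frac{1-q}{\EE y_-}.$$
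Moreover $\EE y_-=\EE y_++o(1)\le\sqrt{pq}+o(1)$. Hence
$$\exp(-K-o(1))\le \Big(\frac pq\Big)^q\Big(\frac{\sqrt{pq}+o(1)}{1-q}\Big)^{2(1-q)}.$$
Pass to a subsequence on which $p$ and $q$ converge, and use the same letters for the limits.
The inequality excludes $q=0$. For $0<q\le1$ it yields $p\ge\exp(-K+\phi(q))$, where
$$\phi(q)=(2q-1)\log q+2(1-q)\log(1-q).$$
We have $\phi''(q)=\frac2{q(1-q)}+\frac1{q^2}\ge8$, $\phi(2/3)>-0.868$ and
$|\phi'(2/3)|=\frac32-2\log2<0.12$. Thus $\phi\ge-0.868-0.12^2/16>-0.87$.
\end{proof}

\subsection{Two computations}

The mollifier will be a product of factors $(1+\tau)^2$. The following lemmas control their entropy.

\begin{lem}\label{lem:majorant}
Let $P(\tau)=\tau-\frac12\tau^2+\frac13\tau^3+\frac23\tau^4$. Then $\log|1+\tau|\le P(\tau)$ for all $\tau\in\RR$.
\end{lem}

\begin{proof}
For $\tau>-1$, the function $\tau-\frac12\tau^2+\frac13\tau^3-\log(1+\tau)$ vanishes at $0$ and has
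derivative $\tau^3/(1+\tau)$, so it is nonnegative. For $u>1$ put $g(u)=P(-u)-\log(u-1)$.
Then $g''\ge5$, $g(4/3)>0.19$ and $|g'(4/3)|<0.8$. Hence $g\ge0.19-0.8^2/10>0$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $0<v\le1/10$ and let $\tau$ be normal with mean $-4v$ and variance $v$. Put
$$B(v)=\EE(1+\tau)^4,\qquad m_n=\frac{\EE[\tau^n(1+\tau)^4]}{B(v)},\qquad
D(v)=-2m_2+\tfrac43m_3+\tfrac83m_4-8v-\log B(v).$$
Then $0\le m_1\le4v^2$. Moreover, with $v_j=\frac18\log(1+1/j)$, every partial sum of
$\sum_{j\ge1}D(v_j)$ is at most $0.198$.
\end{lem}

\begin{proof}
A direct calculation gives
$$B(v)=1-10v+51v^2-160v^3+256v^4,\qquad m_1=4v^2\,\frac{1-15v+96v^2-256v^3}{B(v)}.$$
For $v\le1/10$ the numerator of the last fraction lies between $0$ and $B(v)$, which proves the first claim.
Applying the identity $\EE[(\tau+4v)g(\tau)]=v\,\EE g'(\tau)$ to $g(\tau)=\tau^n(1+\tau)^5$, we get
$$m_{n+2}=-(1+4v)m_{n+1}+v\big((n+1)m_n+nm_{n-1}\big).$$
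Expressing $m_2,m_3,m_4$ in terms of $m_1$, we find
$$D(v)=-10v-\log B(v)+\tfrac{40}3v^2+\tfrac{128}3v^3
+m_1\big(\tfrac23-\tfrac{56}3v-160v^2-\tfrac{512}3v^3\big).$$
At $v_1=0.086643\ldots$ we have $B(v_1)=0.42678\ldots$ and $m_1=0.01790\ldots$, whence $D(v_1)<0.073$.

For $j\ge2$ we have $v_j\le1/16$. In this range $B(v)$ exceeds the Taylor polynomial of degree $4$ of
$\exp(-10v)$, so $B(v)\ge\exp(-10v)$. Therefore
$$D(v)\le v^2\Big(\tfrac{40}3+\tfrac{128}3v+4\max\big(0,\tfrac23-\tfrac{56}3v\big)\Big)\le16v^2.$$
Since $\log^2(1+1/j)\le\frac1{j(j+1)}$, the terms with $j\ge2$ contribute at most $1/8$.
\end{proof}

\section{Mean values with error terms}\label{sec:mean}

\subsection{Statements}\label{sec:statements}

We keep the following set-up for the rest of the article. Let $k\ge1$, let $4\mid N$, and let $\chi$ be
a trivial or quadratic character modulo $N$. Let $0\ne f=\sum a(n)q^n\in S_{k+1/2}(N,\chi)$ have real
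coefficients, and put $c(n)=a(n)n^{1/4-k/2}$. We assume that there is a cuspidal newform $F$ of weight $2k$
and trivial character such that, for all but finitely many $p$, the form $f$ is an eigenform of
$T_{p^2}$ with the $T_p$-eigenvalue of $F$. By \emph{GRH} we mean the Riemann Hypothesis for the twists
of $L(s,F)$ by Dirichlet characters.

For squarefree $t\ge1$ let $L_t(s)$ be the $L$-function, normalised to have centre $1/2$, of the newform
attached to the twist of $F$ by $\chi\cdot\big(\frac{(-1)^kt}{\cdot}\big)$.

\begin{thm}[Waldspurger; \cite{W80} and \cite{W81}, Corollaire~2]\label{thm:wald}
For squarefree $t$ one has $c(t)^2=\kappa_t\,L_t(1/2)$, where $\kappa_t\ge0$ depends only on the images
of $t$ in $\QQ_p^\times/\QQ_p^{\times2}$ for $p\mid N$.
\end{thm}

\begin{defi}
A squarefree $t$ is \emph{admissible} if there is a squarefree $t_0$ with $a(t_0)\ne0$ such that $t/t_0$
is a square in $\QQ_p$ for all $p\mid N$. Let $Q$ be a multiple of $8N$ and of the level of $F$.
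A \emph{class of modulus $Q$} is a set
$$\cC=\{ud: d\ge1\textnormal{ squarefree},\ d\equiv d_0\bmod Q\},$$
where $u$ is a squarefree divisor of $Q$ and $(d_0,Q)=1$. It is \emph{admissible} if one of its elements,
and hence each of them, is admissible.
\end{defi}

The classes of modulus $Q$ partition the squarefree integers, and passing to a multiple of $Q$ refines the
partition. Fix an admissible class $\cC$ and write $t=ud$ for its elements. On $\cC$ the number
$\kappa=\kappa_t$ is a positive constant, and
$$L_t(s)=E(s)\sum_{(m,Q)=1}\frac{\lambda(m)}{m^s}\leg dm .$$
Here the $\lambda(m)$ are the normalised eigenvalues of a fixed quadratic twist of $F$, and $E(s)$ is the
product of the Euler factors at the primes dividing $Q$. The function $E$ does not depend on $d$, it is
holomorphic on $\{\Real(s)>0\}$, and $E(1/2)>0$. The conductor of $L_t$ is $C_0d^2$ with $C_0$ fixed.
The root number depends only on the square classes of $t$ at the primes dividing $N$, so it is $+1$ by
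admissibility. We shall use Deligne's bound $|\lambda(p)|\le2$ and the Rankin-Selberg estimate
\begin{equation}\label{eq:mertens}
\sum_{p\le x,\ p\nmid Q}\frac{\lambda(p)^2}p=\log\log x+\textnormal{const}+o(1).
\end{equation}
In particular $\sum_p(\lambda(p)^2-1)/p$ converges.

Let $W\ge0$ be a nonzero smooth function with compact support in $(0,1)$. For a function $g$ on $\cC$ put
$$\langle g\rangle=\sum_{ud\in\cC}g(ud)W(d/X)\Big/\sum_{ud\in\cC}W(d/X).$$
A \emph{polynomial of length $T$} is a function on $\cC$, depending on $X$, of the form
$$A=\sum_{n\le T,\ (n,Q)=1}\frac{\alpha_n}{\sqrt n}\leg dn,\qquad
\alpha_n\ll_\varepsilon X^\varepsilon\textnormal{ for all }\varepsilon>0.$$

We model the symbols $(\frac dp)$, for $p\nmid Q$, by independent random variables $\cX(p)$. They take the
value $0$ with probability $\frac1{p+1}$, and the values $1$ and $-1$ with equal probabilities.
We extend $\cX$ completely multiplicatively, write $\EE$ for the expectation, and view $A$ as a random
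variable by substituting $\cX(n)$ for $(\frac dn)$. Put
$$\Lambda_p(s)=\big(1-\lambda(p)\cX(p)p^{-s}+\cX(p)^2p^{-2s}\big)^{-1},\qquad
Z_p=\EE\Lambda_p(\tfrac12)=1+\frac{\lambda(p)^2-1}p+O(p^{-2}).$$
The product $Z=\prod_{p\nmid Q}Z_p$, taken in increasing order, converges to a positive number.
Let $\EE^*$ be the expectation obtained by multiplying the law of each $\cX(p)$ by the density
$\Lambda_p(\frac12)/Z_p$. The variables remain independent, and
\begin{equation}\label{eq:tilt}
\EE^*\cX(p)=\frac{\lambda(p)}{\sqrt p}+O(p^{-3/2}),\qquad \EE^*\cX(p)^2=1+O(p^{-1}).
\end{equation}

\begin{thm}\label{thm:mean}
Let $A$ be a polynomial of length $T$.
\begin{enumerate}[(a)]
\item If $T\le X^{1/5}$, then $\langle A\rangle=\EE A+O(X^{-1/5+\varepsilon})$.
\item If $T\le X^{1/5}$, then $\langle c(t)A\rangle\ll X^{-1/40+\varepsilon}$.
\item If $T\le X$ and GRH holds, then
$\langle L_t(\frac12)A\rangle=2E(\frac12)Z\,\EE^*A+O\big(X^\varepsilon(T/X)^{1/8}\big)$.
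\end{enumerate}
The implied constants may depend on $f$, $\cC$, $W$, $\varepsilon$ and the bounds for the $\alpha_n$.
\end{thm}

We also quote an upper bound for central values. Write $\lambda(p)=2\cos\vartheta_p$. For $2\le n\le x$ put
$w(n)=w_0(\log n/\log x)$, where $w_0(r)=(1-r)\exp(-r/2)$, and define
$$\Pi_x=\sum_{p\nmid Q}\pi_p,\qquad
\pi_p=\sum_{i\ge1,\ p^i\le x}\frac{2\cos(i\vartheta_p)\,w(p^i)}{i\,p^{i/2}}\leg d{p^i}.$$

\begin{thm}[Soundararajan, Chandee]\label{thm:chandee}
Assume GRH, fix $\theta>0$ and let $x=X^\theta$. Then, uniformly for $d\asymp X$,
$$\log|L_t(\tfrac12)|\le\Pi_x+\log E(\tfrac12)+\frac3{2\theta}+o(1).$$
\end{thm}

\begin{proof}
This is Theorem~2.1 of \cite{Ch} with the parameter there equal to $1/2$. The conductor term is
$\frac34\log C/\log x$ with $C\asymp X^2$, and the primes dividing $Q$ contribute $\log E(\frac12)+o(1)$.
\end{proof}

The remainder of this section contains the proof of Theorem~\ref{thm:mean}. Throughout, we detect
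squarefree $d$ by $\sum_{b^2\mid d}\mu(b)$, and the value of $\varepsilon$ may change from line to line.

\subsection{Short polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:mean}\,(a) and (b)]
(a) On the progression $d_0\bmod Q$ the symbol $(\frac dn)$ has mean $\varphi(n)/n$ if $n$ is a square,
and mean $0$ otherwise. Summing over complete periods for each $b\le\sqrt X$ gives
$\langle(\frac dn)\rangle=\EE\cX(n)+O(nX^{-1/2})$. Now sum over $n$.

(b) Since $f$ is a cusp form, $\mathrm{Im}(z)^{k/2+1/4}|f(z)|$ is bounded. This gives the classical estimates
$$\sum_{n\le x}c(n)^2\ll x,\qquad \sum_{n\le x}c(n)e(\alpha n)\ll x^{1/2}\log x,$$
the second uniformly in $\alpha\in\RR$, where $e(x)=\exp(2\pi ix)$. Let $Y=X^{1/4}$.
The indicator function of a residue class is a combination of additive characters whose coefficients have
$\ell^1$-norm $1$. For a character modulo $n$ this norm is at most $\sqrt n$. So the terms with $b\le Y$
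contribute $O(YTX^{1/2+\varepsilon})$ to the numerator of $\langle c(t)A\rangle$.
Only $O(X/Y)$ integers $d\le X$ are divisible by $b^2$ for some $b>Y$. By the Cauchy-Schwarz inequality and
the bound $A\ll T^{1/2}X^\varepsilon$, they contribute $O(T^{1/2}X^{1+\varepsilon}Y^{-1/2})$.
Both terms are $O(X^{39/40+\varepsilon})$.
\end{proof}

\subsection{Central values against long polynomials}

We use Poisson summation as in \cite{So1} and \cite{SY}. To reach length $X^{1-\varepsilon}$ we combine
it with Heath-Brown's large sieve \cite{HB}:
\begin{equation}\label{eq:LS}
\sum_{\substack{|h|\le H\\ h\textnormal{ squarefree}}}
\Big|\sum_{\substack{n\le T\\ n\textnormal{ odd, squarefree}}}\beta_n\leg hn\Big|^2
\ll(HT)^\varepsilon(H+T)\sum_n|\beta_n|^2 .
\end{equation}
For odd $\ell$ write $\sum_{r\bmod\ell}(\frac r\ell)e(hr/\ell)=\epsilon_\ell\sqrt\ell\,g_h(\ell)$, where
$\epsilon_\ell$ is $1$ or $i$ according as $\ell\equiv1$ or $3\bmod4$. By Lemma~2.3 of \cite{So1},
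the function $g_h$ is multiplicative, and for $h\ne0$
\begin{equation}\label{eq:gauss}
\begin{gathered}
g_h(p)=\leg hp,\qquad g_h(p^2)=-1\ \textnormal{ if }v_p(h)=1,\\
|g_h(p^j)|\le p^{j/2},\qquad g_h(p^j)=0\ \textnormal{ if }j\ge v_p(h)+2.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:dual}
Assume GRH. Let $\psi$ be a character modulo $Q$, let $b,H,T\le X^3$, let $\beta_n\ll X^\varepsilon$, and let
$\Real(s)=\frac12+\varepsilon$. Then, with $m$ and $n$ coprime to $bQ$,
$$\sum_{0<|h|\le H}\Big|\sum_{n\le T}\frac{\beta_n}{\sqrt n}\sum_m\frac{\lambda(m)\psi(m)g_h(mn)}{m^s}\Big|
\ll(X|s|)^{O(\varepsilon)}\sqrt{H(H+T)}.$$
Here the sum over $m$ is understood through its holomorphic continuation to $\{\Real(s)>\frac12\}$.
\end{lem}

\begin{proof}
Define a multiplicative function $\rho_h$ of two variables by the identity of formal Dirichlet series
$$\sum_{m,n}\frac{\lambda(m)g_h(mn)}{m^sn^{s'}}
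=\sum_m\frac{\lambda(m)}{m^s}\leg hm\cdot\sum_n\frac{\mu(n)^2}{n^{s'}}\leg hn\cdot
\sum_{m,n}\frac{\rho_h(m,n)}{m^sn^{s'}}.$$
Write $h=h_1h_2^2$ with $h_1$ squarefree, and consider the Euler factor at $p$ of the last series as a power
series in $p^{-s}$ and $p^{-s'}$. If $p\nmid h_2$, then \eqref{eq:gauss} shows that it has constant term $1$,
no linear terms, and absolutely bounded coefficients. If $p\mid h_2$, then
$|\rho_h(p^i,p^j)|\le(i+1)p^{(i+j)/2}$, and $\rho_h(p^i,p^j)=0$ for $i+j>2v_p(h_2)+2$.
Hence $|\rho_h|$ has a majorant $\rho^+_{h_2}$, independent of $h_1$, such that
$$\sum_{m,n}\rho^+_{h_2}(m,n)(mn)^{-1/2-\varepsilon}\ll h_2^\varepsilon.$$
Up to the Euler factors at the primes dividing $bQh$, the series $\sum_m\lambda(m)\psi(m)(\frac hm)m^{-s}$
is the $L$-function of a twist of $F$. It is $O((X|s|)^\varepsilon)$ by GRH. So the term of index $h$ is
$$\ll(X|s|)^{O(\varepsilon)}\sum_{m_2,n_2}\frac{\rho_{h_2}^+(m_2,n_2)}{(m_2n_2)^{1/2+\varepsilon}}
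\Big|\sum_{\substack{n_1\le T/n_2\\(n_1,bQh_2)=1}}\frac{\mu(n_1)^2\beta_{n_1n_2}}{\sqrt{n_1}}\leg{h_1}{n_1}\Big|.$$
By \eqref{eq:LS} and the Cauchy-Schwarz inequality, the sum of the last factor over $|h_1|\le H/h_2^2$ is
$O(X^\varepsilon h_2^{-1}\sqrt{H(H+T)})$. Summing over $h_2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}\,(c)]
The approximate functional equation reads
\begin{equation}\label{eq:afe}
L_t(\tfrac12)=2\sum_{(m,Q)=1}\frac{\lambda(m)}{\sqrt m}\leg dm V\Big(\frac md\Big),
\end{equation}
where
$$V(r)=\frac1{2\pi i}\int_{(2)}E(\tfrac12+s)\frac{\Gamma(k+s)}{\Gamma(k)}
\Big(\frac{\sqrt{C_0}}{2\pi r}\Big)^s\frac{ds}s .$$
One has $r^jV^{(j)}(r)\ll_{j,J}(1+r)^{-J}$ for all $j,J\ge0$. We insert \eqref{eq:afe} into the numerator of
$\langle L_t(\frac12)A\rangle$ and split the sum over $b$ at $Y=(X/T)^{1/4}$.

\emph{The terms with $b>Y$.} By GRH the right hand side of \eqref{eq:afe} is $O(X^\varepsilon)$, also when
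$d$ is not squarefree. Write $d=d_1d_2^2$ and $n=n_1n_2^2$ with $d_1$ and $n_1$ squarefree, so that
$d_2>Y$. Applying \eqref{eq:LS} for fixed $d_2$ and $n_2$, we bound these terms by
$$X^\varepsilon\sum_{Y<d_2\le\sqrt X}\frac{\sqrt X}{d_2}\Big(\frac X{d_2^2}+T\Big)^{1/2}
\ll X^\varepsilon\Big(\frac XY+\sqrt{XT}\Big).$$

\emph{Poisson summation.} Let $b\le Y$ and $\ell=mn$. We may assume $(b,Q\ell)=1$.
Put $\Phi_m(r)=W(r)V(m/(Xr))$. Then
$$\sum_{\substack{d\equiv d_0\,(Q)\\ b^2\mid d}}\leg d\ell\Phi_m\Big(\frac dX\Big)
=\frac X{b^2Q\sqrt\ell}\sum_{h\in\ZZ}\omega_{h,b}(\ell)\,g_h(\ell)\,\widehat\Phi_m\Big(\frac{hX}{b^2Q\ell}\Big),$$
where $\omega_{h,b}(\ell)=\epsilon_\ell(\frac Q\ell)\,e(hd_0\overline{b^2\ell}/Q)$ has modulus $1$ and depends
on $\ell$ only modulo $Q$.

\emph{The terms with $h\ne0$.} Expand $\omega_{h,b}$ in characters $\psi$ modulo $Q$, and localise to
$m\asymp U$ and $n\asymp T_1$ by smooth dyadic partitions of unity. Up to a negligible error we may assume
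$U\le X^{1+\varepsilon}$ and $|h|\le H:=b^2UT_1X^{\varepsilon-1}$. The resulting weight is a compactly
supported function of $(m/U,n/T_1)$ whose derivatives are bounded uniformly in $h$. We separate $m$ and $n$ by
Mellin inversion and apply Lemma~\ref{lem:dual}. Since $H+T_1\ll b^2TX^{2\varepsilon}$, each dyadic piece is
$$\ll\frac{X^{1+\varepsilon}}{b^2\sqrt{UT_1}}\sqrt{H(H+T_1)}\ll X^\varepsilon\sqrt{XT}.$$
The sum over $b\le Y$ is therefore $O(X^\varepsilon Y\sqrt{XT})=O(X^{1+\varepsilon}/Y)$.

\emph{The term with $h=0$.} Here $\sqrt\ell\,g_0(\ell)$ is $\varphi(\ell)$ if $\ell$ is a square, and $0$
otherwise. We extend the sum over $b$ to infinity at the cost of $O(X^{1+\varepsilon}/Y)$ and divide by
$\sum_{ud\in\cC} W(d/X)$. What remains is the average, with respect to $W(r)\,dr$, of
$$\sum_n\frac{2\alpha_n}{\sqrt n}\,\frac1{2\pi i}\int_{(2)}E(\tfrac12+s)\frac{\Gamma(k+s)}{\Gamma(k)}
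\Big(\frac{\sqrt{C_0}Xr}{2\pi}\Big)^s\prod_{p\nmid Q}\EE\big[\cX(p)^{v_p(n)}\Lambda_p(\tfrac12+s)\big]\frac{ds}s.$$
Let $\Real(s)\ge-1/8$. The factor at $p$ is $1+\lambda(p^2)p^{-1-2s}+O(p^{-3/2})$ if $p\nmid n$. It is $O(1)$
if $v_p(n)$ is even, and $O(p^{-1/2-\Real(s)})$ if $v_p(n)$ is odd. So the product equals
$L(1+2s,\mathrm{Sym}^2F)$ times a holomorphic function of size $O(n^\varepsilon n_1^{-1/2-\Real(s)})$, where
$n_1$ is the squarefree part of $n$. As $F$ has trivial character, its symmetric square $L$-function is
entire \cite{Sh}, and it has polynomial growth in vertical strips. We move the contour to $\Real(s)=-1/8$.
The residues at $s=0$ add up to $2E(\frac12)Z\,\EE^*A$, and the new integrals contribute
$$\ll X^{-1/8+\varepsilon}\sum_{n\le T}n^{-1/2}n_1^{-3/8}\ll X^\varepsilon(T/X)^{1/8}.\qedhere$$
\end{proof}

\section{Application to the signs of half-integral weight forms}\label{sec:BK}

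\subsection{Distribution of signs - the squarefree case}

Let $\gamma$ denote the standard Gaussian measure on $\RR$. Our main theorem is as follows. It is proved
in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $f$ be as in Section~\ref{sec:statements} and assume GRH. Let $\cC$ be an admissible class and let
$I\subseteq\RR$ be an interval. Then for both signs
$$\liminf_{X\to\infty}
\frac{\#\Big\{t\in\cC,\ t\le X:\ \pm a(t)>0,\ \ \dfrac{\log|c(t)|+\frac14\log\log X}{\frac12\sqrt{\log\log X}}\in I\Big\}}
{\#\{t\in\cC:\ t\le X\}}\ \ge\ \frac{\gamma(I)}{40}.$$
In particular, each sign has lower density at least $1/40$ in $\cC$.
\end{thm}

The conjectures of Bruinier-Kohnen and Keating-Snaith, together with the independence of sign and size,
suggest that the quotient tends to $\gamma(I)/2$.

\begin{ex}
Tunnell \cite{Tu} attached to the curve $y^2=x^3-x$ a form in $S_{3/2}(128)$ whose coefficient at an odd $n$ is
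$$a(n)=\#\{2x^2+y^2+32z^2=n\}-\tfrac12\#\{2x^2+y^2+8z^2=n\}.$$
Since $a(1)=1$ and $a(3)=2$, all squarefree $t\equiv1,3\bmod8$ are admissible. Under GRH this difference of
representation numbers is thus positive for at least $2.5\%$ of them, and negative for at least $2.5\%$.
\end{ex}

\subsection{A mollifier and its entropy}\label{sec:mollifier}

It suffices to prove Theorem~\ref{thm:main} for each class in a refinement of $\cC$. We may therefore
assume that the primes dividing $Q$ are exactly the primes $p\le z$, where $z$ is a large constant depending on $f$
and the original class. Note that $\lambda(p)^2$ does not depend on the class. We write $\eta(z)$ for
quantities that tend to $0$ as $z\to\infty$, uniformly in $X$ and the class, and $o(1)$ refers to $X\to\infty$.
Put
$$\theta=0.76,\qquad\beta=0.0364,\qquad x=X^\theta.$$
We divide the primes in $(z,X^\beta]$ into the blocks
$$I_j=\Big\{z<p\le X^\beta:\ 2\log j\le\sum_{p<p'\le X^\beta}\frac{\lambda(p')^2}{p'}<2\log(j+1)\Big\},\qquad j\ge1,$$
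where $p'$ runs through primes. Only $O(\sqrt{\log X})$ blocks are nonempty. Define
$$\xi_j=\sum_{p\in I_j}\frac{\lambda(p)}{\sqrt p}\leg dp,\qquad \tau_j=-\frac{\xi_j}4,\qquad
M=\prod_j(1+\tau_j)^2\ge0.$$
By \eqref{eq:mertens}, if $z$ is large then $\log p\le1.001\,\beta j^{-2}\log X$ for $p\in I_j$.
The coefficients $\alpha_n$ of $M$ and of $M^2$ are bounded by the divisor function. As
$2.002\,\zeta(2)\beta<0.1199$, it follows that
\begin{equation}\label{eq:length}
M\textnormal{ is a polynomial of length }X^{0.1199}.
\end{equation}

Put $s_j=\sum_{p\in I_j}\lambda(p)^2/p$, $S=\sum_js_j$ and $\delta_j=j^{-2}+\sum_{p\in I_j}p^{-3/2}$.
By construction $s_j\le2\log(1+1/j)+4/\min I_j$ for nonempty blocks. For fixed $j$ we have
$s_j\to2\log(1+1/j)=16v_j$ as $X\to\infty$. Furthermore
\begin{equation}\label{eq:delta}
s_j^2\ll\delta_j,\qquad\sum_{j>J}\delta_j\ll J^{-1}+z^{-1/2},\qquad\sum_j\delta_j^{3/4}\ll1.
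\end{equation}
Let $B_j=\EE^*(1+\tau_j)^4$, and let $\EE^\sharp$ be the expectation with density $M^2/\prod_jB_j$ relative to
$\EE^*$. Under $\EE^\sharp$ the blocks are still independent, and the law of $\cX(p)$ for $p>X^\beta$ is unchanged.
Finally, put $R_j=\sum_{p\in I_j}\pi_p-\xi_j$.

\begin{lem}\label{lem:block}
The following hold, with implied constants depending at most on $n$.
\begin{enumerate}[(a)]
\item $\EE^*\xi_j$ and $\EE^*\xi_j^2$ are both $s_j+O(\delta_j)$, and $\EE^*\xi_j^n\ll\delta_j$ for $n\ge3$.
\item $B_j\asymp1$ and $\log B_j=-\frac58s_j+O(\delta_j)$.
\item $\EE^\sharp\xi_j^2=s_j+O(\delta_j)$, and $\EE^\sharp\xi_j^n\ll\delta_j$ for $n=1$ and for $n\ge3$.
\item $\EE^*(R_j-\EE^*R_j)^2\ll\delta_j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tilt} and independence, the first two cumulants of $\xi_j$ under $\EE^*$ are $s_j+O(\delta_j)$,
and the higher ones are $O(\delta_j)$. Together with \eqref{eq:delta} this gives (a). Expanding $(1-\xi_j/4)^4$,
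we get $B_j=1-s_j+\frac38s_j+O(\delta_j)$. Since $\EE^*\xi_j\le2$, Jensen's inequality gives $B_j\ge1/16$.
This proves (b), and (c) follows from the same expansion. For (d), note that
\begin{equation}\label{eq:R}
R_j=-\sum_{p\in I_j}(1-w(p))\frac{\lambda(p)\cX(p)}{\sqrt p}+\textnormal{const}
+\sum_{p\in I_j}O\Big(\frac{1-\cX(p)^2}p+p^{-3/2}\Big).
\end{equation}
The first sum has variance $O(j^{-4})$, because $0\le1-w(p)\le\frac32\log p/\log x\ll j^{-2}$.
By \eqref{eq:tilt}, the last sum has $L^2$-norm $O(\sum_{p\in I_j}p^{-3/2})$.
\end{proof}

We now define the mollified coefficient $y$ and a polynomial $\Psi$ of length $x$ by
$$y=\frac{c(t)M}{\sqrt{\kappa B}},\qquad B=2E(\tfrac12)Z\prod_jB_j,\qquad
\Psi=\Pi_x+\frac3{2\theta}-\log(2Z)+\sum_j\big(4P(\tau_j)-\log B_j\big).$$
Lemma~\ref{lem:block}\,(b) gives $B\asymp(\log X)^{-5/8}$. By Theorem~\ref{thm:wald} we have
$y^2=L_t(\frac12)M^2/B$. So Theorem~\ref{thm:chandee} and Lemma~\ref{lem:majorant} yield the pointwise bound
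\begin{equation}\label{eq:pointwise}
y^2\log y^2\le y^2(\Psi+o(1)).
\end{equation}

\begin{prop}\label{prop:K}
If $z$ is large enough, then $\limsup_{X\to\infty}\EE^\sharp\Psi\le2.81$.
\end{prop}

\begin{proof}
By the independence of the blocks,
\begin{equation}\label{eq:split}
\EE^\sharp\Psi=\frac3{2\theta}-\log(2Z)+\Big(\EE^*\Pi_x-\frac S2\Big)+\sum_j(D_j+\Delta_j),
\end{equation}
where
$$D_j=\EE^\sharp\big[-2\tau_j^2+\tfrac43\tau_j^3+\tfrac83\tau_j^4\big]-\EE^*\xi_j+\frac{s_j}2-\log B_j,\qquad
\Delta_j=\EE^\sharp R_j-\EE^*R_j.$$
Here the linear term of $4P(\tau_j)$ has cancelled against $\xi_j$. Note also that $\log Z=\eta(z)$.

\emph{The prime sum.} Put
$$\iota=\int_0^1\frac{1-w_0(r)}r\,dr=\int_0^{1/2}\frac{1-\exp(-r)}r\,dr+2\big(1-\exp(-\tfrac12)\big)=1.2307\ldots$$
From \eqref{eq:tilt} we get
$$\EE^*\Pi_x=\sum_{z<p\le x}\frac{\lambda(p)^2w(p)}p+\sum_{z<p\le\sqrt x}\frac{(\lambda(p)^2-2)w(p^2)}{2p}+\eta(z).$$
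By \eqref{eq:mertens} and partial summation, the first sum is $S+\log(\theta/\beta)-\iota+o(1)$. In the second
sum we may replace $\lambda(p)^2-2$ by $-\lambda(p)^2$ at the cost of $\eta(z)$, since
$\sum(\lambda(p)^2-1)/p$ converges and $w$ is monotone. That sum then equals
$-\frac12\big(S+\log\frac\theta{2\beta}-\iota\big)+o(1)$. Up to $\eta(z)+o(1)$, the first three terms of
\eqref{eq:split} therefore add up to
$$\frac3{2\theta}-\log2+\frac12\log\frac{2\theta}\beta-\frac\iota2<1.9737-0.6931+1.8660-0.6153=2.5313.$$

\emph{Large $j$.} Lemma~\ref{lem:block} gives $D_j=(-\frac18-1+\frac12+\frac58)s_j+O(\delta_j)=O(\delta_j)$.
Part (d) of that lemma and the Cauchy-Schwarz inequality give $\Delta_j=O(\delta_j)$. By \eqref{eq:delta}, the
terms with $j>J$ contribute $O(J^{-1})+\eta(z)$.

\emph{Fixed $j$.} As $X\to\infty$, the least prime in $I_j$ tends to infinity. Hence the last sum in
\eqref{eq:R} tends to $0$ in $L^2$. Moreover, under $\EE^*$, all joint cumulants of order at least $3$ of $\xi_j$ and
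the first sum in \eqref{eq:R} tend to $0$. Up to $o(1)$ we may thus compute as if these two variables were
jointly normal. The mean and the variance of $\xi_j$ tend to $16v_j$, and the covariance is $-c_j+o(1)$, where
$c_j=\sum_{p\in I_j}(1-w(p))\lambda(p)^2/p$. In the notation of Lemma~\ref{lem:gauss}, with $v=v_j$, we obtain
$D_j=D(v_j)+o(1)$ and
$$\Delta_j=-\frac{c_j}{16v_j}\big(\EE^\sharp\xi_j-\EE^*\xi_j\big)+o(1)
=c_j\Big(1+\frac{m_1}{4v_j}\Big)+o(1)\le1.09\,c_j+o(1).$$
Finally, \eqref{eq:mertens} gives $\sum_jc_j\le\frac{3\beta}{2\theta}+o(1)$, and $1.09\cdot\frac{3\beta}{2\theta}<0.0784$.

We let first $X$ and then $J$ tend to infinity. By Lemma~\ref{lem:gauss},
$$\limsup_{X\to\infty}\EE^\sharp\Psi\le2.5313+0.198+0.0784+\eta(z)=2.8077+\eta(z).\qedhere$$
\end{proof}

\subsection{Signs together with sizes}\label{sec:proof}

We fix $z$ as in Proposition~\ref{prop:K}. To keep track of the size of $c(t)$, put
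$$\cL=\log\log X,\qquad G=\cL^{-1/2}\sum_{j>\cL}\xi_j.$$
Then $G$ is a polynomial of length $X^{o(1)}$. We have $S=\cL+O(1)$ and $\sum_{j\le\cL}s_j\ll\log\cL$.

\begin{lem}\label{lem:weights}
Under $\langle\cdot\rangle$, the moments of $G$ converge to those of $\gamma$. If $H$ is a fixed real
polynomial with $\int H^2d\gamma=1$, then
$$\langle H(G)^2y\rangle\to0,\qquad\langle H(G)^2y^2\rangle\to1,\qquad
\limsup\,\langle H(G)^2y^2\log y^2\rangle\le2.81.$$
\end{lem}

\begin{proof}
The estimates of Lemma~\ref{lem:block}\,(c) also hold with $\EE$ in place of $\EE^\sharp$, by the cumulant
argument used for part (a) of that lemma. For both expectations the $\xi_j$ are independent. Their second
cumulants are $s_j+O(\delta_j)$, and their other cumulants are $O(\delta_j)$. So in both cases the moments of $G$
converge to those of $\gamma$. The first assertion now follows from Theorem~\ref{thm:mean}\,(a), and
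$\langle H(G)^2y\rangle\to0$ follows from \eqref{eq:length} and Theorem~\ref{thm:mean}\,(b).

By \eqref{eq:length}, the polynomial $H(G)^2M^2\Psi$ has length $X^{0.9998+o(1)}$. Thus
Theorem~\ref{thm:mean}\,(c) gives
$$\langle H(G)^2y^2\rangle=\EE^\sharp H(G)^2+o(1)=1+o(1),\qquad
\langle H(G)^2y^2\Psi\rangle=\EE^\sharp[H(G)^2\Psi]+o(1).$$
In view of \eqref{eq:pointwise} and Proposition~\ref{prop:K}, it remains to show that the covariance of
$H(G)^2$ and $\Psi$ under $\EE^\sharp$ tends to $0$.

Only the summands $\Psi_j=R_j-2\tau_j^2+\frac43\tau_j^3+\frac83\tau_j^4$ of $\Psi$ with $j>\cL$ contribute to
this covariance. Lemma~\ref{lem:block} gives $\EE^*(\Psi_j-\EE^*R_j)^2\ll\delta_j$, and hence
$\EE^*(\Psi_j-\EE^\sharp\Psi_j)^2\ll\delta_j$. By Taylor expansion, the conditional expectation of $H(G)^2$ given
the block $I_j$ is a constant plus $O(\cL^{-1/2}|\xi_j|(1+|\xi_j|)^{2\deg H})$. The density of this block
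relative to $\EE^*$ is $O((1+|\xi_j|)^4)$. By the Cauchy-Schwarz inequality, the covariance of $H(G)^2$ and
$\Psi_j$ is therefore
$$\ll\cL^{-1/2}(s_j+\delta_j)^{1/2}\delta_j^{1/2}\ll\cL^{-1/2}\delta_j^{3/4}.$$
By \eqref{eq:delta}, the sum over $j$ is $O(\cL^{-1/2})$.
\end{proof}

\begin{lem}\label{lem:size}
Outside a set of $\langle\cdot\rangle$-measure $o(1)$, the condition $|y|>1/\cL$ implies
$$\log|c(t)|=-\tfrac14\cL+\tfrac12\sqrt\cL\,G+O(\cL^{1/4}).$$
\end{lem}

\begin{proof}
Let $\Xi=\sum_j\xi_j$. The three polynomials
$$\Xi-\sqrt\cL\,G,\qquad \Pi_{X^\beta}-\Xi+\tfrac12\cL,\qquad\sum_j\tau_j^2-\tfrac1{16}\cL$$
have length at most $X^{2\beta}$. Under $\EE$ they have mean $O(1)$ and variance $O(\log\cL)$. For the second one
this follows from \eqref{eq:mertens}, the term $\frac12\cL$ compensating for the squares of primes. For the third one it
follows from $\EE\xi_j^2=s_j+O(\delta_j)$ and $\EE\xi_j^4\ll\delta_j$. Since $4\beta<1/5$,
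Theorem~\ref{thm:mean}\,(a) shows that their mean squares under $\langle\cdot\rangle$ are $O(\log\cL)$.
Together with H\"older's inequality and \eqref{eq:delta}, it also gives $\sum_j\langle|\tau_j|^3+\tau_j^4\rangle\ll1$.
So outside a set of measure $o(1)$, the three polynomials and $\sum_j(|\tau_j|^3+\tau_j^4)$ are all $O(\cL^{1/4})$.

For such $t$, Theorem~\ref{thm:chandee} with $\beta$ in place of $\theta$ gives
$\log L_t(\frac12)\le\sqrt\cL\,G-\frac12\cL+O(\cL^{1/4})$. If $|y|>1/\cL$, then Lemma~\ref{lem:majorant} gives
$$\log L_t(\tfrac12)\ge\log y^2+\log B-4\sum_jP(\tau_j)\ge-\tfrac58\cL+\sqrt\cL\,G+\tfrac18\cL-O(\cL^{1/4}).$$
The two bounds match, and $c(t)^2=\kappa L_t(\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y'=y$ if $|y|>1/\cL$, and $y'=0$ otherwise. The conclusions of Lemma~\ref{lem:weights} remain true for $y'$.
We apply Proposition~\ref{prop:entropy} to $y'$, with the probability measure proportional to $H(G)^2W(d/X)$.
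For every real polynomial $H$ this yields
\begin{equation}\label{eq:final}
\liminf_{X\to\infty}\,\big\langle H(G)^2\,\mathbf 1_{\pm y'>0}\big\rangle\ge p_0\int H^2d\gamma,
\qquad p_0=\exp(-3.68)=0.0252\ldots
\end{equation}
Consider the measures $J\mapsto\langle\mathbf 1_{G\in J}\mathbf 1_{\pm y'>0}\rangle$ on $\RR$, and let $\nu$ be
any weak limit point of them. By Lemma~\ref{lem:weights} we have $\nu\le\gamma$, and the moments converge along
the corresponding subsequence. So \eqref{eq:final} gives $\int H^2d\nu\ge p_0\int H^2d\gamma$ for all polynomials
$H$. Polynomials are dense in $L^2(\gamma)$ and $\nu\le\gamma$, hence $\nu\ge p_0\gamma$. Since $\nu$ has no atoms,
it follows that
$$\liminf_{X\to\infty}\,\langle\mathbf 1_{G\in J}\mathbf 1_{\pm y'>0}\rangle\ge p_0\gamma(J)$$
for every interval $J$.

As $M\ge0$, the condition $\pm y'>0$ implies $\pm a(t)>0$. Take for $J$ a compact interval in the interior of $I$.
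By Lemma~\ref{lem:size}, all $t$ counted above, apart from a set of measure $o(1)$, satisfy the size condition of
the theorem. Finally, let $J$ exhaust the interior of $I$, choose $0\le W\le1$ with integral close to $1$, and
replace $X$ by $X/u$. The theorem follows because $p_0>1/40$.
\end{proof}

\subsection{Distribution of signs - the general case}

It remains to pass from squarefree indices to all indices.

\begin{cor}\label{cor:general}
Let $f$ be as in Section~\ref{sec:statements} and assume GRH. Then $\{n:a(n)\ne0\}$ has positive lower
density, and for both signs
$$\liminf_{X\to\infty}\frac{\#\{n\le X:\pm a(n)>0\}}{\#\{n\le X:a(n)\ne0\}}\ge\frac1{40}.$$
\end{cor}

\begin{proof}
For $m\ge1$ the series $f_m=\sum_na(m^2n)q^n$ lies in $S_{k+1/2}(Nm^2,\chi)$. If it is nonzero, it has the same
$T_{p^2}$-eigenvalues as $f$ for all but finitely many $p$, so Theorem~\ref{thm:main} applies to it. Its
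coefficients vanish on the classes that are not admissible for it. Summing over the admissible classes, we get
$$\#\{t\le X/m^2:\pm a(tm^2)>0\}\ge\tfrac1{40}\,\#\{t\le X/m^2:a(tm^2)\ne0\}-o(X),$$
where $t$ runs through squarefree integers. As $f\ne0$, some $f_m$ has an admissible class. Theorem~\ref{thm:main}
then shows that $\#\{n\le X:a(n)\ne0\}\gg X$. Now sum the inequality over $m\le m_0$. At most $X/m_0$ integers
$tm^2\le X$ have $m>m_0$, so the claim follows on letting $m_0\to\infty$.
\end{proof}

\begin{thebibliography}{BLGHT}

\bibitem[AIW]{AIW} S.~Arias-de-Reyna, I.~Inam and G.~Wiese, \emph{On conjectures of Sato-Tate and Bruinier-Kohnen}, Ramanujan J. 36 (2015).

\bibitem[BLGHT]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi-Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[BK]{BK} J.~H.~Bruinier and W.~Kohnen, \emph{Sign changes of coefficients of half integral weight modular forms}, in: Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008; arXiv:0709.2001.

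\bibitem[BELP]{BELP} H.~M.~Bui, N.~Evans, S.~Lester and K.~Pratt, \emph{Weighted central limit theorems for central values of $L$-functions}, J. Eur. Math. Soc.

\bibitem[Ch]{Ch} V.~Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, Proc. Amer. Math. Soc. 137 (2009); arXiv:0906.4177.

\bibitem[Ha]{Ha} A.~J.~Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem[HB]{HB} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).

\bibitem[IW]{IW} I.~Inam and G.~Wiese, \emph{Equidistribution of signs for modular eigenforms of half integral weight}, Arch. Math. 101 (2013); arXiv:1210.2319.

\bibitem[KS]{KS} J.~P.~Keating and N.~C.~Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. 214 (2000).

\bibitem[KLW]{KLW} W.~Kohnen, Y.-K.~Lau and J.~Wu, \emph{Fourier coefficients of cusp forms of half-integral weight}, Math. Z. 273 (2013).

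\bibitem[LR]{LR} S.~Lester and M.~Radziwi{\l}{\l}, \emph{Signs of Fourier coefficients of half-integral weight modular forms}, Math. Ann. 379 (2021); arXiv:1903.05811.

\bibitem[RS1]{RS1} M.~Radziwi{\l}{\l} and K.~Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem[RS2]{RS2} M.~Radziwi{\l}{\l} and K.~Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. 214 (2024).

\bibitem[Sh]{Sh} G.~Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. 31 (1975).

\bibitem[So1]{So1} K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000).

\bibitem[So2]{So2} K.~Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. 170 (2009).

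\bibitem[SY]{SY} K.~Soundararajan and M.~P.~Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010).

\bibitem[TG]{TG} Wei Tao and Guo Xuejun, \emph{Signs of square-free Fourier coefficients of half-integral weight cusp forms and the congruent number problem}, arXiv:2607.24263.

\bibitem[Tu]{Tu} J.~B.~Tunnell, \emph{A classical Diophantine problem and modular forms of weight $3/2$}, Invent. Math. 72 (1983).

\bibitem[W80]{W80} J.-L.~Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980).

\bibitem[W81]{W81} J.-L.~Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981).

\end{thebibliography}

\end{document}
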